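# Optimal ancilla size for autonomous steady-state operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large an ancilla must be for a time-independent Hamiltonian to carry out a quantum channel and then hold the output, with error $\epsilon$, throughout a time window $[\tau,R\tau]$. The result covers every channel other than the identity and reveals two classes. If the identity operator lies outside the span of the Kraus operators, as for gates and resets, the optimal dimension at high precision is of order $R\ln(1/\epsilon)$. If it lies inside, as for dephasing and thermalization, the optimal dimension is only of order $\sqrt{R\ln(1/\epsilon)}$, so the error falls as a Gaussian in the dimension. For long windows the two classes merge. The optimal dimension is then of order $1/\epsilon$ when $R$ is a large fixed power of $1/\epsilon$, and of order $\ln R$ at fixed error. The lower bounds apply to every Hamiltonian and every initial ancilla state. In particular, a finite chain can sustain a phase-preserving steady state for a time exponential in its length, and no ancilla has a lifetime that grows faster than exponentially with its dimension.

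## I. Introduction

An autonomous operation is started once and then runs without measurement, feedback or a timed shut-off. Since nobody stops the evolution, the output must remain available for a long time after it first appears. A finite closed system eventually returns close to its initial state, so this holding time has a price in Hilbert-space dimension.

Cheung, Berciu and Monkman [1] showed that a static Hamiltonian with an infinite ancilla chain implements
$$
O[\rho]=U_PP\rho PU_P^\dagger+U_QQ\rho QU_Q^\dagger \tag{1}
$$
as a steady state. Here $P$ and $Q=1-P$ are projectors, and $U_P,U_Q$ are unitaries. This class contains phase-preserving maps that no Lindblad equation on the system reaches at long times. With a finite chain, their steady state ends when the excitation reaches the boundary, after a time proportional to the length. They asked which other operations can be made autonomous.

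Several related results are known. Feynman's clock runs a unitary circuit under a static Hamiltonian [2]. The clock of Woods, Silva and Oppenheim applies energy-preserving unitaries with an error exponentially small in its dimension [3]. Recurrence theorems bound the return time of a finite system [4,5], but a plateau can fail well before a full return.

The closest quantitative result is due to Chen and Wong [6]. They asked how many occupied levels keep the *survival probability* of a state below $\epsilon$ on $[\tau,R\tau]$. With $\ln R$ and $\ln(1/\epsilon)$ both proportional to the mean energy, they found $\min\{R,1/\epsilon\}$ up to subexponential factors.

In this article, we solve the problem for arbitrary channels, up to constant factors in the main regimes. Suppressing the survival probability is sufficient to hold a channel, but it is not always the cheapest method. For a class that includes all channels of full Kraus rank, we construct an ancilla that is quadratically smaller at high precision. We then prove lower bounds which show that this saving is optimal and that it is unavailable for every other channel. All results are analytic.

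## II. Class of operations and their cost

Let the system $\mathcal H_A$ have dimension $N$. The target is any channel
$$
\Phi[\rho]=\sum_{i=1}^rK_i\rho K_i^\dagger,\qquad \sum_iK_i^\dagger K_i=1. \tag{2}
$$
An implementation consists of an ancilla $\mathcal H_B$ of dimension $d$, a density matrix $\sigma$ on it, and a time-independent Hamiltonian $H$ on $\mathcal H_A\otimes\mathcal H_B$. It produces the maps
$$
\Lambda_t[\rho]=\operatorname{Tr}_B\!\left[e^{-iHt}(\rho\otimes\sigma)e^{iHt}\right]. \tag{3}
$$
We say that the implementation *holds* $\Phi$ if
$$
\operatorname{dist}(\Lambda_t,\Phi):=\tfrac12\|\Lambda_t-\Phi\|_\diamond\le\epsilon\quad\text{for all }\tau\le t\le R\tau. \tag{4}
$$
The diamond norm tests all inputs, including those entangled with a reference, so Eq. (4) includes the preservation of phases. The distance between two channels is at most 1.

Let $D_\Phi(R,\epsilon)$ be the least $d$ for which Eq. (4) can be met. Rescaling $H$ changes $\tau$ but not $d$, so we set $\tau=1$. We assume $R\ge2$ and $\epsilon\le1/e$, and write
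$$
\ell=\ln(1/\epsilon),\qquad \alpha=\frac{\ln R}{\ell},
$$
so that $R=\epsilon^{-\alpha}$.

The space $\mathcal K=\operatorname{span}\{K_i\}$ does not depend on the Kraus representation. Define
$$
\kappa=\begin{cases}1,&1\notin\mathcal K,\\ 2,&1\in\mathcal K.\end{cases} \tag{5}
$$
Nontrivial unitary gates and resets to a pure state have $\kappa=1$. So does any error-recovery map whose output lies in a proper code subspace. Dephasing has $\kappa=2$, as does every channel of full Kraus rank, such as replacement by a Gibbs state at positive temperature.

**Ancilla cost theorem.** *Let $\Phi\ne\mathrm{id}$ and $\eta>0$. There are constants $\epsilon_0,c_1,c_2>0$, depending only on $\Phi$ and $\eta$, such that the following holds for all $\epsilon\le\epsilon_0$ and $R\ge2$.*

*(a) If $\alpha\le\kappa-\eta$, then*
$$
c_1(R\ell)^{1/\kappa}\le D_\Phi(R,\epsilon)\le c_2(R\ell)^{1/\kappa}. \tag{6}
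$$

*(b) If $\alpha\ge\kappa+\eta$, then*
$$
c_1\frac{\alpha}{\epsilon}\le D_\Phi(R,\epsilon)\le c_2\frac{\alpha}{\epsilon}\min\{\alpha,\ell\}. \tag{7}
$$

The theorem fixes the order of $D_\Phi$ in each of the following regimes.

| Regime | $\kappa=1$ | $\kappa=2$ |
|---|---|---|
| $\epsilon\to0$, with $R$ fixed or $\alpha<1$ fixed | $R\ell$ | $\sqrt{R\ell}$ |
| $\epsilon\to0$, with $1<\alpha<2$ fixed | $1/\epsilon$ | $\sqrt{R\ell}$ |
| $\epsilon\to0$, with $\alpha>2$ fixed | $1/\epsilon$ | $1/\epsilon$ |
| $R\to\infty$, with $\epsilon\le\epsilon_0$ fixed | $\ln R$ | $\ln R$ |

Inverting the first row, the best error at fixed $R$ and large $d$ is $\exp[-\Theta(d^\kappa/R)]$. Inverting the last row, the longest window at fixed error is $R=\exp[\Theta(d)]$.

Sections III and IV prove the upper bounds. Section V proves the lower bounds.

## III. Chain implementation

We first extend the chain of Ref. [1] to an arbitrary channel. This step is an elementary combination of a Kraus dilation with Feynman's clock [2].

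The ancilla has a central site $|0\rangle$ and $r$ legs, with sites $|i,j\rangle$ for $1\le i\le r$ and $1\le j\le n-1$. Thus $d=1+r(n-1)$. For real $\mu_j$ and $B_j$, set
$$
\begin{aligned}
H={}&\mu_0\,1\otimes|0\rangle\langle0|+B_0\sum_i\big(K_i\otimes|i,1\rangle\langle0|+\text{H.c.}\big)\\
&+1\otimes\sum_i\Big[\sum_{j=1}^{n-1}\mu_j|i,j\rangle\langle i,j|+\sum_{j=1}^{n-2}B_j\big(|i,j+1\rangle\langle i,j|+\text{H.c.}\big)\Big].
\end{aligned} \tag{8}
$$
The ancilla starts in $|0\rangle$. For a unit vector $|\phi\rangle\in\mathcal H_A$, define
$$
|x_0\rangle=|\phi\rangle\otimes|0\rangle,\qquad |x_j\rangle=\sum_iK_i|\phi\rangle\otimes|i,j\rangle\quad(j\ge1).
$$
Because $\sum_iK_i^\dagger K_i=1$, these vectors are orthonormal and span an invariant subspace. On it, $H$ acts as the tridiagonal matrix $h$ with diagonal $\mu_j$ and hoppings $B_j$, independently of $\phi$. Tracing out the ancilla gives
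$$
\Lambda_t=|\chi(t)|^2\,\mathrm{id}+\big(1-|\chi(t)|^2\big)\Phi,\qquad \chi(t)=(e^{-iht})_{00}. \tag{9}
$$
The error is therefore at most $|\chi(t)|^2$.

For infinite uniform legs, with $\mu_j=0$ and $B_j=B$, one has $\chi(t)=J_1(2Bt)/(Bt)\to0$. Hence *every* channel is a Hamiltonian steady-state operation. A Lindblad limit $\Phi=\lim_{t\to\infty}e^{\mathcal Lt}$, by contrast, must satisfy $\Phi\circ\Phi=\Phi$.

For finite legs we design the spectrum of $h$. Let $p$ be a probability distribution supported on $n$ integers, and assign to the integer $x$ the energy $E_x=2\pi x/(R+1)$. Lanczos tridiagonalization of $\operatorname{diag}(E_x)$, started from the vector $(\sqrt{p_x})$, gives a chain with
$$
\chi(t)=\hat p(\theta):=\sum_xp_xe^{-ix\theta},\qquad \theta=\frac{2\pi t}{R+1}. \tag{10}
$$
All its couplings are bounded by $\max_x|E_x|$. The window $1\le t\le R$ becomes an interval $I$ of angles on which
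$$
\sin(\theta/2)\ge\sin\frac{\pi}{R+1}\ge\frac2{R+1}. \tag{11}
$$

**Spectral design lemma.** *There are distributions $p$ with $|\hat p(\theta)|^2\le\epsilon$ on $I$ whose number $n$ of atoms satisfies, respectively,*
$$
\text{(i) } n\le4R\ell,\qquad
\text{(ii) } n\le\Big\lceil\frac{16}{\epsilon}\ln\frac{1300R}{\epsilon}\Big\rceil,\qquad
\text{(iii) } n\le\frac{16\lceil\alpha\rceil^2}{\epsilon}. \tag{12}
$$
*In cases (i) and (ii), all energies lie in $[0,12\pi\ell]$.*

The proof is in Appendix A. Design (i) is a standard convolution window, and design (ii) is random sampling in the manner of Erdős and Rényi [7]. Designs of both kinds appear in Ref. [6]. Design (iii) adapts the power sums of Andersson [8] to continuous time.

By Eq. (9), design (i) proves the upper bound in Eq. (6) for $\kappa=1$. Since $\ln R=\alpha\ell$, designs (ii) and (iii) prove the upper bound in Eq. (7).

### Example

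The operation (1) has Kraus operators $U_PP$ and $U_QQ$, so Eq. (8) has two legs, as in Ref. [1]. Suppose each leg has at most $L$ sites and every coupling is bounded by $B$. Restoring units in design (ii), the operation is held with error $\epsilon$ for
$$
\tau\le t\le\frac{\epsilon}{1300}\,e^{\epsilon L/16}\,\tau,\qquad \tau=\frac{12\pi\ell}{B}, \tag{13}
$$
whenever the ratio of the two endpoints is at least 2. Changing only the hoppings and on-site energies thus turns a linear lifetime into an exponential one. The excitation reflects from the boundary many times, but it never refocuses on the central site during the window.

To classify Eq. (1), suppose that $1=aU_PP+bU_QQ$. Multiplying on the right by $P$ and by $Q$ shows that $U_PP\propto P$ and $U_QQ\propto Q$. The only operation in this class with $\kappa=2$, apart from the identity, is therefore the dephasing $P\rho P+Q\rho Q$.

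## IV. Operations with square-root cost

A survival amplitude of an $n$-level system contains at most $n$ frequencies. An expectation value contains of order $n^2$ energy differences. We now show how to use these additional frequencies when $\kappa=2$.

### A. Generalizing the clock

Write $1=\sum_ia_iK_i$, and fix $0<c<1$ with $c\sum_i|a_i|^2\le1$. For every matrix $Y$, the Cauchy–Schwarz inequality gives
$$
c\,|\operatorname{Tr}Y^\dagger|^2\le\sum_i|\operatorname{Tr}Y^\dagger K_i|^2 .
$$
This says that the Choi matrix of $\Phi-c\,\mathrm{id}$ is positive semidefinite. Its rank is at most $r$. Hence
$$
\Phi=c\,\mathrm{id}+(1-c)\Phi' \tag{14}
$$
for a channel $\Phi'$ with Kraus operators $K'_1,\dots,K'_r$.

Take an $n$-level clock with Hamiltonian $h$, a unit vector $|\psi\rangle$, and an operator $0\le\Gamma\le1$ satisfying $\Gamma|\psi\rangle=|\psi\rangle$. Let the ancilla be $\mathbb C^n\otimes\mathbb C^{r+1}$, and define
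$$
W=1\otimes\sqrt\Gamma\otimes|0\rangle+\sum_{i=1}^rK_i'\otimes\sqrt{1-\Gamma}\otimes|i\rangle,\qquad H=W(1\otimes h)W^\dagger. \tag{15}
$$
The map $W$ is an isometry, so $e^{-iHt}W=W(1\otimes e^{-iht})$. It also satisfies $W|\phi\rangle|\psi\rangle=|\phi\rangle|\psi\rangle|0\rangle$.

Start the ancilla in $|\psi\rangle|0\rangle$. The joint state at time $t$ is then $W|\phi\rangle|\psi(t)\rangle$, where $|\psi(t)\rangle=e^{-iht}|\psi\rangle$. Tracing out the ancilla gives
$$
\Lambda_t=f(t)\,\mathrm{id}+\big(1-f(t)\big)\Phi',\qquad f(t)=\langle\psi(t)|\Gamma|\psi(t)\rangle. \tag{16}
$$
By Eq. (14), we now need $f(t)$ to settle at the positive value $c$ instead of at zero.

Let $h$ have the energies $E_x$ of Sec. III, and let $|\psi\rangle=\sum_x\sqrt{p_x}|x\rangle$. Write $C(y)=\sum_xp_xp_{x+y}$ for the distribution of differences. Suppose that $w$ is a symmetric probability distribution on the integers with
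$$
(1-c)\,w(y)\le C(y)\quad\text{for all }y. \tag{17}
$$
Put $\lambda(y)=(1-c)w(y)/C(y)\in[0,1]$, with $\lambda(y)=0$ where $C(y)=0$. Define
$$
1-\Gamma=\frac12\sum_{x,x'}\lambda(x-x')\,|v_{xx'}\rangle\langle v_{xx'}|,\qquad |v_{xx'}\rangle=\sqrt{p_{x'}}\,|x\rangle-\sqrt{p_x}\,|x'\rangle. \tag{18}
$$
If every $\lambda$ were 1, the sum would equal $1-|\psi\rangle\langle\psi|$. Therefore $0\le1-\Gamma\le1-|\psi\rangle\langle\psi|$, and $\Gamma$ has the required properties. Moreover,
$$
|\langle v_{xx'}|\psi(t)\rangle|^2=2p_xp_{x'}\big[1-\cos((x-x')\theta)\big].
$$
Summing over pairs gives
$$
1-f(t)=\sum_y\lambda(y)C(y)(1-\cos y\theta)=(1-c)\big(1-\hat w(\theta)\big).
$$
Equations (14) and (16) now yield the exact identity
$$
\Lambda_t-\Phi=\hat w(\theta)\,(\mathrm{id}-\Phi). \tag{19}
$$
The error is controlled by $w$, while the dimension is set by $p$. The two are tied together only by Eq. (17).

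### B. Difference-set spectrum

We use Singer's theorem [9]. For a prime power $q$ and $m=q^2+q+1$, there is a set $S\subset\{0,\dots,m-1\}$ of $q+1$ elements whose differences cover every nonzero residue modulo $m$ exactly once. Such sets are a classical source of power sums with constant modulus at integer times [10]. Equation (18) supplies the extra freedom needed to control all times in the window.

Appendix A gives a symmetric distribution $v$, supported in $[-3R\ell,3R\ell]$, with $|\hat v|\le\epsilon$ on $I$. Choose
$$
q=\text{the least power of two with }q\ge\max\{\sqrt{3R\ell},\,2/c\},\qquad J=\lceil8/c\rceil .
$$
Then $v$ is supported in $[-m,m]$. Let $p$ be uniform on $S+m\{0,\dots,J-1\}$, which has $n=J(q+1)$ elements.

Every integer $y$ can be written as $y=\xi-\xi'+mj$, with $\xi,\xi'\in S$ and $|j|\le|y|/m+1$. The integer $j$ is a difference of two elements of $\{0,\dots,J-1\}$ in $(J-|j|)_+$ ways, where $(z)_+=\max\{z,0\}$. Hence
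$$
C(y)\ge\frac{\big(m(J-1)-|y|\big)_+}{mJ^2(q+1)^2}. \tag{20}
$$

For a positive integer $Y$, let $T_Y(y)=(Y-|y|)_+/Y^2$ be the triangular probability distribution. Take $w=T_Y*v$ with $Y=m(J-2)$. This distribution is symmetric, and $|\hat w|\le|\hat v|\le\epsilon$ on $I$. Since $v$ shifts the argument by at most $m$,
$$
w(y)\le\frac{\big(m(J-1)-|y|\big)_+}{m^2(J-2)^2}. \tag{21}
$$
Comparing Eqs. (20) and (21), we find
$$
C(y)\ge\frac{m}{(q+1)^2}\Big(1-\frac2J\Big)^2w(y)\ge\Big(1-\frac1q\Big)\Big(1-\frac4J\Big)w(y)\ge(1-c)\,w(y).
$$
Thus Eq. (17) holds, and Eq. (19) bounds the error by $\epsilon$ throughout the window.

Finally, $J\le9/c$ and $q+1\le4\sqrt{R\ell}+4/c$. Therefore
$$
D_\Phi(R,\epsilon)\le\frac{36(r+1)}{c}\Big(\sqrt{R\ell}+\frac1c\Big). \tag{22}
$$
This proves the upper bound in Eq. (6) for $\kappa=2$. The saving does not require a larger energy scale: $\|H\|\le2\pi Jm/(R+1)$, which is again of order $\ell$ at fixed $c$.

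## V. Optimality proof

We now consider an arbitrary implementation that satisfies Eq. (4). Its Hamiltonian has $n_E\le Nd$ distinct eigenvalues. We place no restriction on its norm, its locality or the state $\sigma$. The following inequality, proved in Appendix B, is the analytic tool.

**Frequency counting lemma.** *Let $g(t)=\sum_{j=1}^nb_je^{i\omega_jt}$, with real $\omega_j$ and $g(0)=1$. Suppose that $|g(t)|\le\delta$ on $[1,R]$ and $|g(t)|\le G$ for $t\ge R$, where $0<\delta<G$. Then, for every $\beta>0$,*
$$
n\ge\min\Big\{\frac{e^{-\beta}}{2\delta^2},\ \frac{\beta^2(R-1)}{32\ln(G/\delta)}\Big\}. \tag{23}
$$

The lemma assumes nothing about negative times. This matters because Eq. (4) constrains only the forward evolution.

### A. Two signals

The first signal exists for every $\Phi\ne\mathrm{id}$. Choose a state $\rho$ and a projector $\Pi$ with
$$
\Delta:=\operatorname{Tr}\big[\Pi(\rho-\Phi[\rho])\big]>0,
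$$
and set
$$
g_0(t)=\Delta^{-1}\operatorname{Tr}\big[\Pi(\Lambda_t[\rho]-\Phi[\rho])\big].
$$
Then $g_0(0)=1$. We have $|g_0|\le1/\Delta$ at all times and $|g_0|\le\epsilon/\Delta$ on the window.

The frequencies of $g_0$ are differences of eigenvalues of $H$. Each frequency of the power $g_0^k$ is therefore a sum of $k$ eigenvalues minus another such sum. There are at most $\binom{n_E+k-1}{k}$ sums of $k$ eigenvalues. Applying Eq. (23) to $g_0^k$, with $R-1\ge R/2$, gives
$$
\binom{n_E+k-1}{k}^2\ge\min\Big\{\frac{e^{-\beta}}2\Big(\frac\Delta\epsilon\Big)^{2k},\ \frac{\beta^2R}{64k\ell}\Big\}. \tag{24}
$$

The second signal exists when $\kappa=1$. Let $X\ne0$ be the component of the identity orthogonal to $\mathcal K$ in the Hilbert–Schmidt inner product. Then $\operatorname{Tr}X^\dagger=\|X\|_2^2$. Define
$$
g_1(t)=\frac{\operatorname{Tr}[(X^\dagger\otimes\sigma)e^{-iHt}]}{\|X\|_2^2},\qquad \Delta_1=\frac{\|X\|_2^2}{N}. \tag{25}
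$$
This signal has $g_1(0)=1$ and at most $n_E$ frequencies.

To bound it, write $\sigma=\sum_a\sigma_a|a\rangle\langle a|$ in an eigenbasis. The Kraus operators of $\Lambda_t$ are $\sqrt{\sigma_a}\langle b|e^{-iHt}|a\rangle$. Apply the channel to half of a maximally entangled state, and measure the projector onto the normalized vectorization of $X$. For $\Phi$, this outcome has probability zero because $X\perp\mathcal K$. For $\Lambda_t$, its probability is
$$
\frac1{N\|X\|_2^2}\sum_{a,b}\sigma_a\Big|\operatorname{Tr}\big[X^\dagger\langle b|e^{-iHt}|a\rangle\big]\Big|^2\ge\Delta_1|g_1(t)|^2 .
$$
The inequality follows by keeping the terms with $b=a$ and using Cauchy–Schwarz. Consequently,
$$
\Delta_1|g_1(t)|^2\le\operatorname{dist}(\Lambda_t,\Phi).
$$
We may thus apply Eq. (23) with $\delta^2=\epsilon/\Delta_1$ and $G^2=1/\Delta_1$, which gives
$$
n_E\ge\min\Big\{\frac{e^{-\beta}\Delta_1}{2\epsilon},\ \frac{\beta^2R}{32\ell}\Big\}. \tag{26}
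$$

### B. Lower bounds

Use Eq. (26) when $\kappa=1$, and Eq. (24) with $k=1$ when $\kappa=2$. In both cases,
$$
(Nd)^\kappa\ge c_0\min\big\{e^{-\beta}\epsilon^{-\kappa},\ \beta^2R/\ell\big\} \tag{27}
$$
for all $\beta>0$, where $c_0>0$ depends only on $\Phi$. We distinguish three ranges of $\alpha$.

*Case $\alpha\le\kappa-\eta$.* Choose $\beta=\eta\ell/2$. The first entry of the minimum is at least $Re^{\eta\ell/2}\ge\eta R\ell/2$. The second is $\eta^2R\ell/4$. This proves the lower bound in Eq. (6).

*Case $\kappa+\eta\le\alpha\le3$.* Choose $\beta=1$. Since $R/\ell\ge\epsilon^{-\kappa}e^{\eta\ell}/\ell\ge\eta\,\epsilon^{-\kappa}$, Eq. (27) bounds $d$ below by a constant times $1/\epsilon$. This proves the lower bound in Eq. (7) in this range.

*Case $\alpha\ge3$.* Use Eq. (24) with $\beta=1$ and $k=\lfloor\alpha/3\rfloor\ge\alpha/6$. We have $R\ge\epsilon^{-2k}e^{k\ell}\ge k\ell\,\epsilon^{-2k}$ and $\Delta\le1$. The minimum in Eq. (24) is therefore at least $(\Delta/\epsilon)^{2k}/64$. The estimate $\binom{a}{k}\le(ea/k)^k$ then gives
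$$
\frac{e\,(n_E+k-1)}{k}\ge\frac{\Delta}{8\epsilon}.
$$
For $\epsilon\le\Delta/44$, it follows that
$$
Nd\ge n_E\ge\frac{k\Delta}{44\,\epsilon}\ge\frac{\Delta}{264}\,\frac{\alpha}{\epsilon}. \tag{28}
$$
This completes the proof of the ancilla cost theorem. $\square$

Taking powers to strengthen a counting bound is a known device, used by Montgomery for power sums [11] and by Alon for matrix rank [12]. Milo recently obtained a one-sided version of Alon's bound [13]. Applied directly to samples of $g_0$, that theorem gives $n_E^2\gtrsim R$ for short windows and $n_E\gtrsim\sqrt\alpha/\epsilon$ for long ones. We gain the factor $\ell$ in the first bound by using continuous time. We gain the factor $\sqrt\alpha$ in the second by using the fact that all frequencies are energy differences.

## VI. Conclusion

Every quantum channel can be realized as the steady state of a static Hamiltonian, and the cost of holding it with a finite ancilla depends on whether its Kraus span contains the identity. Gates and pure-state resets need dimension of order $R\ln(1/\epsilon)$ at high precision. Dephasing, thermalization and all channels of full Kraus rank need only the square root of this. At fixed small error, every nontrivial channel has an optimal lifetime exponential in the ancilla dimension, attained by a nearest-neighbor chain with one leg per Kraus operator.

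The constructions have practical costs. The ancilla is still prepared in a definite state. A perturbation $V$ of the Hamiltonian can add an error of up to $\|V\|t$, so long plateaus call for accurate couplings. Design (iii) uses a larger bandwidth than the other designs, and the Hamiltonian (15) need not be local.

Two gaps remain. Near the crossover $\alpha=\kappa$, Eqs. (12), (22) and (27) determine $D_\Phi$ only to within a factor of order $\ell^{2/\kappa}$. When $\alpha$ and $\ell$ both diverge, the two sides of Eq. (7) differ by the factor $\min\{\alpha,\ell\}$.

The second gap reflects a classical problem. For a qubit reset, $X=|1\rangle\langle1|$, so $g_1$ is the Fourier transform of a probability distribution with at most $2d$ atoms. Together with Eq. (9), this identifies the reset problem, up to constants, with a weighted continuous-time form of the Turán–Montgomery power sum problem. The known bounds for that problem have the corresponding gap [8,11].

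## Appendix A: Spectral designs

### 1. Convolution design

Let $u$ be uniform on $\{0,\dots,M-1\}$, where $M=\lceil e(R+1)/2\rceil$. Since $R\ge2$, we have $M-1\le3R$. By Eq. (11),
$$
|\hat u(\theta)|\le\frac1{M\sin(\theta/2)}\le\frac1e\quad\text{on }I. \tag{A1}
$$
Put $k=\lceil\ell/2\rceil$, which is at most $\ell$ because $\ell\ge1$. The convolution $p=u^{*k}$ is supported in $[0,3R\ell]$ and satisfies $|\hat p|^2\le e^{-2k}\le\epsilon$ on $I$. It has at most $3R\ell+1\le4R\ell$ atoms. This proves (i).

The distribution $v$ used in Sec. IV is the convolution of this $p$ with its reflection. It is symmetric, it is supported in $[-3R\ell,3R\ell]$, and $\hat v=|\hat p|^2$.

### 2. Sampled design

Let $u'=u^{*(k+1)}$. It is supported in $[0,6R\ell]$, and $|\hat u'|\le\sqrt\epsilon/e$ on $I$. Draw $n$ independent samples from $u'$, and let $p$ be their empirical distribution.

At a fixed $\theta$, the real and imaginary parts of $\hat p(\theta)$ are averages of independent variables in $[-1,1]$. Hoeffding's inequality [14], applied to each part with deviation $\sqrt{\epsilon/8}$, gives
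$$
\Pr\big[\,|\hat p(\theta)-\hat u'(\theta)|>\sqrt\epsilon/2\,\big]\le4e^{-n\epsilon/16}. \tag{A2}
$$
Take $Z=\lceil96\pi R\ell/\sqrt\epsilon\rceil$ equally spaced angles on the circle. Since $\ell\le\epsilon^{-1/2}$, we have $4Z<1300R/\epsilon$. For the value of $n$ in (ii), a union bound shows that some sample has $|\hat p-\hat u'|\le\sqrt\epsilon/2$ at all $Z$ angles.

The function $\hat p-\hat u'$ has Lipschitz constant at most $12R\ell$. Every angle lies within $\pi/Z$ of the grid, so passing to the nearest grid point costs at most $\sqrt\epsilon/8$. On $I$ we obtain
$$
|\hat p|\le\Big(\frac1e+\frac12+\frac18\Big)\sqrt\epsilon<\sqrt\epsilon .
$$
This proves (ii). In both (i) and (ii), the support lies in $[0,6R\ell]$, so the energies lie in $[0,12\pi\ell]$.

### 3. Algebraic design

We use the following consequence of Katz's character sum estimate [15], established in Lemma 1 of Ref. [8] and its proof. For a prime power $q$, an integer $s\ge2$ and $m=q^s-1$, there is a set $S\subset\mathbb Z_m$ of size $q$ such that
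$$
S_\nu=\sum_{\xi\in S}e^{-2\pi i\nu\xi/m}\quad\text{satisfies}\quad|S_\nu|\le(s-1)\sqrt q\quad\text{for }1\le\nu\le m-1. \tag{A3}
$$
Define $p_x=(m/q)T_m(x)$ if $x\bmod m\in S$, and $p_x=0$ otherwise. The triangular distribution $T_m$ gives each residue class total weight $1/m$, carried by at most two integers. Thus $p$ is a probability distribution with at most $2q$ atoms.

Expanding the indicator function of $S$ in characters gives
$$
\hat p(\theta)=\frac1q\sum_{\nu=0}^{m-1}S_\nu\,\hat T_m\Big(\theta-\frac{2\pi\nu}m\Big),\qquad \hat T_m(\theta)=\Big(\frac{\sin(m\theta/2)}{m\sin(\theta/2)}\Big)^2. \tag{A4}
$$
The $m$ shifted kernels are nonnegative, and their sum is $mT_m(0)=1$. Equations (11) and (A3) therefore give, on $I$,
$$
|\hat p(\theta)|\le\Big(\frac{R+1}{2m}\Big)^2+\frac{s-1}{\sqrt q}. \tag{A5}
$$
Choose $s=\lceil\alpha\rceil+1$, and let $q$ be the power of two with $4\lceil\alpha\rceil^2/\epsilon\le q<8\lceil\alpha\rceil^2/\epsilon$. The second term in Eq. (A5) is then at most $\sqrt\epsilon/2$. Also $q^s\ge4R/\epsilon$, so $m\ge3R/\epsilon$, and the first term is at most $\epsilon^2/16$. Their sum is below $\sqrt\epsilon$, which proves (iii). $\square$

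## Appendix B: Proof of the frequency counting lemma

We may assume that the $\omega_j$ are distinct, since merging terms only lowers $n$. For $\gamma>0$, equip the span of the functions $e^{i\omega_jt}$ with the inner product
$$
\langle a,b\rangle=2\gamma\int_0^\infty\overline{a(t)}\,b(t)\,e^{-2\gamma t}\,dt .
$$
We first show that every function $a$ in this span obeys
$$
|a(-1)|^2\le n\,e^{\sqrt{32n\gamma}}\,\|a\|^2. \tag{B1}
$$
Weighted extrapolation inequalities of this form, and their proof through the Takenaka–Malmquist basis, appear in the work of Zhang [16]. We include the argument for completeness.

### 1. Orthonormal basis

For $0\le k<n$, let $\varphi_k$ be the function with Laplace transform
$$
\tilde\varphi_k(z)=\frac1{z-i\omega_{k+1}}\prod_{j=1}^k\frac{z-2\gamma-i\omega_j}{z-i\omega_j}. \tag{B2}
$$
By partial fractions, $\varphi_k$ is a combination of the first $k+1$ exponentials. For $j\le k$,
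$$
\langle e^{i\omega_jt},\varphi_k\rangle=2\gamma\,\tilde\varphi_k(2\gamma+i\omega_j)=0,
$$
so the $\varphi_k$ are mutually orthogonal. Each factor in the product has modulus one on the line $\operatorname{Re}z=\gamma$. Parseval's identity then gives
$$
\|\varphi_k\|^2=\frac\gamma\pi\int_{-\infty}^\infty\frac{dy}{\gamma^2+(y-\omega_{k+1})^2}=1 .
$$
Thus the $\varphi_k$ form an orthonormal basis.

### 2. Backward growth

Write each factor in the product (B2) as $1-2\gamma/(z-i\omega_j)$ and expand. There are $\binom km$ terms of order $m$. Each is $(-2\gamma)^m$ times a product of $m+1$ simple poles.

Such a product is the Laplace transform of a convolution of $m+1$ exponentials. This convolution equals $t^m$ times the integral of a pure phase $\exp(it\sum_js_j\omega_j)$ over the simplex $\{s_j\ge0,\ \sum_js_j=1\}$, whose volume is $1/m!$. The resulting formula for $\varphi_k(t)$ holds for $t\ge0$. Both sides are entire in $t$, so it also holds at $t=-1$. Hence
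$$
|\varphi_k(-1)|\le\sum_{m=0}^k\binom km\frac{(2\gamma)^m}{m!}\le\sum_{m\ge0}\frac{(2n\gamma)^m}{(m!)^2}\le e^{2\sqrt{2n\gamma}} .
$$
Expanding $a$ in this basis and applying Cauchy–Schwarz proves Eq. (B1).

### 3. Choice of the weight

Apply Eq. (B1) to $a(t)=g(1+t)$, for which $a(-1)=1$. Choose
$$
\gamma=\frac{\ln(G/\delta)}{R-1}.
$$
Splitting the integral at $t=R-1$ gives
$$
\|a\|^2\le\delta^2+G^2e^{-2\gamma(R-1)}=2\delta^2 .
$$
Therefore
$$
\ln\frac1{2n\delta^2}\le\sqrt{32n\gamma}. \tag{B3}
$$
If $n<e^{-\beta}/(2\delta^2)$, the left side exceeds $\beta$, and so $n>\beta^2/(32\gamma)$. This proves Eq. (23). $\square$
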